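\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\R}{\mathbb R}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\eps}{\varepsilon}

\title{Exact inference after experiment selection and the sharp cost of borrowing in hybrid RCT-external data studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
External controls can sharpen a randomized controlled trial (RCT), but their bias is unknown. The experiment-selector CV-TMLE (ES-CVTMLE) of Dang et al.\ has a limit distribution that depends on this bias, and its confidence intervals carry no coverage guarantee. We make the limit theorem uniform in the bias, extend it to any number of folds, remove its Donsker condition by cross-fitting, and calibrate the estimator so that its asymptotic coverage of the trial's treatment effect is exactly nominal at every bias. We then ask how short a valid interval can be. Among exact intervals that are never more than $1+\eps$ times as long as the RCT-only interval, we find the shortest under negligible bias, explicitly, for every $\eps$ and every amount of external information. Finally, we prove that any uniformly valid interval whose expected length exceeds the RCT-only length by at most a fraction $\eps$ saves at most a fraction $\sqrt{2\eps}/z_{1-\alpha/2}$ when the external data are unbiased. As $\eps\to0$, this constant is attained for any positive amount of external information.
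\end{abstract}

\noindent\textbf{Keywords:} causal inference, clinical trials, data fusion, expected length, uniform inference

\section{Introduction}\label{sec:intro}

Trials in rare or severe diseases often have small control arms, and registries or earlier trials offer additional controls. These controls may differ from trial participants in unmeasured ways. Data fusion methods therefore estimate the bias and let the estimate govern how much is borrowed. The ES-CVTMLE of Dang et al.\ \cite{dang} does so by choosing, in each cross-validation fold, the experiment with the smallest estimated mean squared error. Their Theorem 1 shows that, for a fixed number of folds and under a Donsker condition, the estimator converges to an average of normal mixtures when centered at a data-adaptive statistical estimand. The limit depends on the bias measured in standard errors, which cannot be estimated consistently \cite{leeb}. Their intervals substitute an estimate for it, and they identify the absence of a coverage guarantee as the main limitation of the method.

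Other work has clarified parts of this problem. Armstrong, Kline and Sun \cite{aks} derive optimally adaptive point estimators. Lin, Bickel and Ding \cite{lbd} give intervals indexed by an assumed bound on the bias. Fava \cite{fava} obtains normal limits for nonregular cross-fitted estimators under a locality condition; the limits studied here are not normal. Without a bias bound, valid intervals can improve on the RCT by at most a constant factor \cite{czy}. At the $95\%$ level, Pratt's bound \cite{pratt61,ak} limits the saving in expected length to $15\%$, and the interval that attains it has unbounded length. Bounded intervals that use uncertain prior information have been constructed by Benjamini, Hochberg and Stark \cite{bhs}, Farchione and Kabaila \cite{fk}, and Cortinovis and Caron \cite{cc}, and by numerical optimization in regression \cite{kg}. Joshi's admissibility theorem \cite{joshi} says that some lengthening is unavoidable. To our knowledge, how much lengthening a given saving requires has not been determined, even for a single normal mean.

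In this manuscript, we strengthen the limit theorem of \cite{dang}, supply the missing coverage guarantee, and determine what that guarantee costs. Several of our tools are borrowed. Cross-fitting is standard \cite{zheng,dml}. Conditioning on a sufficient statistic for a local nuisance parameter follows Moreira \cite{moreira}. Dividing the error probability unequally between the two tails is due to Pratt \cite{pratt61,pratt63}, and Hoff and Yu \cite{hoffyu} let an independent statistic guide the division. Our contributions are the uniform theory for the ES-CVTMLE (Theorem \ref{t1}), the optimal interval under a length cap (Theorem \ref{t2}), and a length inequality with a sharp leading constant (Theorem \ref{t3}).

Section \ref{sec:model} introduces the model and the criteria for comparing intervals. Section \ref{sec:es} treats the ES-CVTMLE. Section \ref{sec:opt} constructs the optimal exact interval, and Section \ref{sec:cost} quantifies the cost of borrowing. Section \ref{sec:num} gives numerical values, and Section \ref{sec:disc} discusses what remains open. Conditions and proofs are in the appendices.

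\section{Causal Model, Causal Estimand and Causal Gap}\label{sec:model}

We use the model of \cite{dang}. We observe $n$ independent copies of $O=(W,S,A,Y)$, possibly with a negative control outcome (NCO), drawn from a distribution $P$ in a class $\cP$. Here $W$ denotes covariates and $Y$ the outcome. Participants with $S=0$ are in the RCT, where the treatment $A\in\{0,1\}$ is randomized. Participants with $S\in\{1,\dots,K\}$ are external and have $A=0$. Experiment $s$ consists of those with $S\in\{0,s\}$, and $E_s$ averages over its covariate distribution. Put
\[
Q_a(W)=E(Y\mid A=a,W,S=0),\qquad \bar Q_s(W)=E(Y\mid A=0,W,S\in\{0,s\}).
\]
Under randomization and positivity, the causal average treatment effect (ATE) in experiment $s$, its statistical estimand, and the causal gap between them are
\[
\Psi^F_s=E_s(Q_1-Q_0),\qquad \Psi_s=E_s(Q_1-\bar Q_s),\qquad \Psi^\#_s=\Psi_s-\Psi_s^F .
\]
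Our confidence statements concern the trial ATE, $\theta=\Psi_0=\Psi_0^F$. We make no assumption about the size of $\Delta=(\Psi^\#_1,\dots,\Psi^\#_K)$. A sequence $P_n\in\cP$ has \emph{small bias} if $\sqrt n\,\Delta(P_n)\to0$.

Let $\hat\theta$ be the RCT-only estimator, with influence curve $D_0$ and asymptotic variance $\sigma^2$. Let $\hat\Delta$ estimate $\Delta$, with influence curve $D^\#$. Define
\[
\gamma=\Var(D^\#)^{-1}\Cov(D^\#,D_0),\qquad \rho^2=\Var(\gamma^\top D^\#)/\sigma^2,\qquad \tau=1/\rho .
\]
If $\Delta=0$ were known, the pooled estimator $\hat\theta-\gamma^\top\hat\Delta$ would have asymptotic variance $(1-\rho^2)\sigma^2$. Thus $\rho\in(0,1)$ measures the external information. Hats on $\sigma$, $\gamma$ and $\rho$ denote plug-in estimates from an estimated covariance matrix $\hat\Sigma$.

Fix $0<\alpha<1/2$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bPhi=1-\Phi$, and $z=\Phi^{-1}(1-\alpha/2)$. A sequence of confidence sets $C_n$ is
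\[
\text{\emph{honest} if }\ \liminf_n\inf_{P\in\cP}P(\theta\in C_n)\ge1-\alpha,\qquad
\text{\emph{exact} if }\ \sup_{P\in\cP}|P(\theta\in C_n)-(1-\alpha)|\to0 .
\]
Both notions are asymptotic. The \emph{relative length} of an interval is $R_n=\sqrt n\,|C_n|/(2z\hat\sigma)$, so the RCT-only Wald interval has $R_n=1$.

\section{Uniform Inference for Data-Adaptive Experiment Selection}\label{sec:es}

Split the sample into $V$ folds, where $V=V_n$ is any sequence with $2\le V\le n$. For simplicity we take the folds to be of equal size. Let $B_s$ be the bias parameter used by the selector. In \cite{dang} it is $\Psi_s^\#$, the ATE on the NCO, or their sum, and in each case $B_0=0$. With $\hat\Psi_{s,v}$ estimating $\Psi_s$ on fold $v$, and $\hat B_{s,v}$ estimating $B_s$ on its complement, the ES-CVTMLE is
\[
s_n(v)=\argmin_s\{\hat\sigma^2_{s,v}+n\hat B_{s,v}^2\},\qquad \psi_n=\frac1V\sum_v\hat\Psi_{s_n(v),v}.
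\]
Here $\hat\sigma_{s,v}^2$ estimates the asymptotic variance $\sigma_s^2$ for $\Psi_s$. Let $w_{n,s}$ be the fraction of folds that select $s$. The data-adaptive statistical and causal targets are $\psi_{n,0}=\sum_sw_{n,s}\Psi_s$ and $\psi_0=\sum_sw_{n,s}\Psi_s^F$.

\subsection{Asymptotic Distribution and Exact Calibration}

Stack the parameters $\Psi_s,\Psi_s^\#,B_s$ into a vector $\eta(P)$, and stack their influence curves $D_s,D_s^\#,D_s^B$ into $\bD$, with covariance $\Sigma$. Let $Z_1,\dots,Z_V$ be independent $N(0,\Sigma/V)$ vectors. Denote their coordinates for $\Psi_s$ and $B_s$ by $Z_v(s)$ and $Z_v^B(s)$. With $h_s=\sqrt nB_s$, put
\begin{equation}\label{eq:gauss}
\bar S(v)=\argmin_s\Big\{\sigma_s^2+\Big(h_s+\frac V{V-1}\sum_{v'\ne v}Z^B_{v'}(s)\Big)^2\Big\},\qquad \bar Z=\sum_vZ_v(\bar S(v)),
\end{equation}
and let $\bar w_s$ be the fraction of folds with $\bar S(v)=s$.

Simulating \eqref{eq:gauss} requires the unknown $h_s$. We avoid them by redrawing only the RCT estimation error, holding fixed everything uncorrelated with it. Let $\hat\Gamma_s$ and $\hat\Gamma_s^B$ be the plug-in estimates of $\Cov(D_s,D_0)/\sigma$ and $\Cov(D_s^B,D_0)/\sigma$. Let $\psi_n[x]$ be the ES-CVTMLE recomputed after adding $x\hat\Gamma_s/\sqrt n$ to every $\hat\Psi_{s,v}$ and $x\hat\Gamma^B_s/\sqrt n$ to every $\hat B_{s,v}$. No regression is refitted. Fix $M$ with $\alpha(M+1)$ an integer, draw independent standard normal variables $\xi_1,\dots,\xi_M$, and set $\xi(\vartheta)=\sqrt n(\hat\theta-\vartheta)/\hat\sigma$. Define
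\[
C_n^{ES}=\Big\{\vartheta:\ \#\big\{1\le m\le M:\ |\psi_n[\xi_m-\xi(\vartheta)]-\vartheta|\ge|\psi_n-\vartheta|\big\}\ge\alpha(M+1)\Big\}.
\]

\begin{theorem}[Uniform Convergence and Exact Coverage of the ES-CVTMLE]\label{t1}
Assume Conditions 1 and 2 of Appendix \ref{a:cond}. The class $\cP$ may depend on $n$.
\begin{enumerate}
\item[(a)] We have
\[
\sup_{P\in\cP}\ \sup_{a\in\R^{K+1},\,x\in\R}\Big|P\{\sqrt n(\psi_n-\psi_{n,0})+a^\top w_n\le x\}-\Pr\{\bar Z+a^\top\bar w\le x\}\Big|\to0 .
\]
If $V\to\infty$, all folds select the same experiment with probability tending to one.
\item[(b)] The confidence set $C_n^{ES}$ is exact for $\theta$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{dang} corresponds to part (a) with $a=0$, fixed $V$, and one sequence of distributions. The choices $a_s=\sqrt n\Psi_s^\#$ and $a_s=\sqrt n(\Psi_s-\theta)$ give the distribution of the error about the causal targets $\psi_0$ and $\theta$, however large the biases are.

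For fixed $V$, Condition 2 consists of the fold-wise expansions on which the proof in \cite{dang} rests, now required uniformly, together with consistent variance estimation. With cross-fitted one-step estimators, it follows from remainder and consistency conditions alone.

\begin{proposition}[No Donsker Condition]\label{p1}
Split the sample into a fixed number of blocks. On each block evaluate the score $\hat f=\eta(\hat P)+\bD(\hat P)$, where $\hat P$ is fitted on the other blocks. Estimate each parameter by averaging the scores over the relevant fold, its complement, or the whole sample. Take all variance estimates from the sample covariance $\hat\Sigma$ of the scores. Assume Condition 1 and, uniformly over $\cP$,
\[
\|\bD(\hat P)-\bD(P)\|_{L^2(P)}=o_P(1),\qquad P\hat f-\eta(P)=o_P(n^{-1/2}).
\]
Then Condition 2 holds for every sequence $V_n$.
\end{proposition}

Both results are proved in Appendix \ref{a:t1}.

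\section{The Shortest Exact Interval Under a Length Cap}\label{sec:opt}

Theorem \ref{t1} guarantees coverage but says nothing about length. We now optimize over all intervals, whether or not they are based on experiment selection.

Let $c(\beta)$ solve $\bPhi(c-\beta)+\bPhi(c+\beta)=\alpha$, so that $\Pr\{|N(0,1)+\beta|\le c(\beta)\}=1-\alpha$ for every $\beta$. The statistic
\[
\hat T=\hat\theta-\hat\gamma^\top\hat\Delta/\hat\rho^2
\]
estimates $\theta$ when $\Delta=0$. Under local bias it is asymptotically independent of $\hat\theta$, so it can choose $\beta$ without affecting coverage. For a bounded function $b_\rho$, define
\begin{equation}\label{eq:ci}
C_n=\big\{\vartheta:\ |\xi(\vartheta)+\beta(\vartheta)|\le c(\beta(\vartheta))\big\},\qquad
\beta(\vartheta)=\hat\chi\; b_{\hat\rho}\big(\sqrt n(\hat T-\vartheta)/\hat\sigma\big).
\end{equation}
The factor $\hat\chi=\min\{1,(2-\sqrt n\|\hat\Delta\|/\kappa_n)_+\}$ turns off borrowing when the estimated bias is large. The sequence $\kappa_n$ diverges slowly, as specified in Condition 2.

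Given $\eps>0$, choose $\delta>0$ with $c(\delta)=z(1+\eps)$. Let $C_n^\eps$ be \eqref{eq:ci} with
\begin{equation}\label{eq:clip}
b_\rho(y)=\max\Big\{-\delta,\ \min\Big\{\delta,\ \frac{\rho^2y}{1-\rho^2}\Big\}\Big\},\qquad b_1(y)=\delta\operatorname{sign}(y),
\end{equation}
and put
\[
\ell(\rho,\eps)=\frac1{2z}\int\Big[\Phi\big(\rho\{y+b_\rho(y)+c(b_\rho(y))\}\big)-\Phi\big(\rho\{y+b_\rho(y)-c(b_\rho(y))\}\big)\Big]dy .
\]
At $\rho=1$, the construction reduces to the modified Pratt interval of \cite{bhs}, anchored at $\hat T$.

\begin{theorem}[Optimal Exact Interval]\label{t2}
Assume Conditions 1 and 2, and let $\eps>0$.
\begin{enumerate}
\item[(a)] The set $C_n^\eps$ is an interval, is exact, and satisfies $R_n\le1+\eps$ in every sample. Along small-bias sequences, $E_{P_n}R_n-\ell(\rho(P_n),\eps)\to0$, and $\ell(\rho,\eps)<1$. Under a fixed $P$ with $\Delta\ne0$, it equals the RCT-only interval with probability tending to one.
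\item[(b)] Let $P_0$ satisfy Condition 3, and write $\rho=\rho(P_0)$. Every exact sequence of intervals with $R_n\le1+\eps$ satisfies
\begin{equation}\label{eq:lower}
\sup_{(P_n)}\ \limsup_nE_{P_n}R_n\ge\ell(\rho,\eps),
\end{equation}
where the supremum is over small-bias sequences contiguous to $P_0$. Equality holds for $C_n^\eps$.
\item[(c)] For honest intervals with $R_n\le1+\eps$, the left side of \eqref{eq:lower} is at least $\max\{\ell(1,\eps),\sqrt{1-\rho^2}\}$. Moreover, $\ell(\rho,\eps)\to\ell(1,\eps)$ as $\rho\to1$, and $\ell(\rho,\eps)=\sqrt{1-\rho^2}+o(\rho^2)$ as $\rho\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:t2}. The supremum in \eqref{eq:lower} excludes intervals that are short only because they are tailored to the value $\theta(P_0)$. The bound depends on the covariates and the $K$ data sources only through $\rho$. Part (c) shows that conservative coverage brings no advantage at either extreme of external information. In particular, when $\rho$ is small, $C_n^\eps$ recovers to first order the whole saving available to an analyst who knows that there is no bias.

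\section{The Cost of Borrowing}\label{sec:cost}

We now drop both exactness and the cap in every sample. For any honest sequence of intervals, define its worst-case \emph{inflation} and its \emph{gain} at a distribution $P_0$ with $\Delta(P_0)=0$ by
\[
I=\limsup_n\sup_{P\in\cP}E_PR_n-1,\qquad G=1-\liminf_nE_{P_0}R_n .
\]

\begin{theorem}[Sharp Tradeoff Between Gain and Inflation]\label{t3}
Assume Conditions 1 and 2, and let $P_0$ satisfy Condition 3.
\begin{enumerate}
\item[(a)] Every honest sequence of intervals with $I<\infty$ has $I\ge0$ and
\begin{equation}\label{eq:main}
\bPhi\big(z(1-G)\big)+\bPhi\big(z(1+G+2I)\big)\le\alpha .
\end{equation}
In particular, $G\le\sqrt{2I}/z$.
\item[(b)] Let $G^*(\eps)$ be the supremum of $G$ over honest intervals with $I\le\eps$. Whatever the value of $\rho(P_0)\in(0,1)$,
\[
\lim_{\eps\downarrow0}\frac{G^*(\eps)}{\sqrt\eps}=\frac{\sqrt2}{z}.
\]
This limit is achieved by exact intervals of the form \eqref{eq:ci} that do not depend on $P_0$ and that attain the gain along every small-bias sequence.
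\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:t3}. Part (a) rests on a finite-sample statement about one normal mean, Lemma \ref{l:sum}, which is a quantitative form of the admissibility of the usual interval. Its proof averages the expected length over a lattice of parameter values with geometric weights. The spacing of the lattice equals the permitted length.

Part (b) shows that a small inflation buys a gain of square-root order, and that the leading constant does not depend on how much external information there is. The convergence is not uniform in $\rho$. When $\rho$ is small, $\eps$ must be very small before the limit is a good approximation.

\section{Numerical Illustration}\label{sec:num}

Write $u=c(\delta)-\delta$ and $\bar u=c(\delta)+\delta$. By Theorem \ref{t3}(a), every honest interval with $I\le\eps$ has $G\le1-u/z$. Appendix \ref{a:gauss} shows that
\[
\ell(1,\eps)=\frac1z\Big(u+\int_u^{\bar u}\bPhi(x)\,dx\Big).
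\]
Table \ref{tab} evaluates these formulas at $\alpha=0.05$. The last two columns differ by less than $1.1$ percentage points for every $\eps$. As $\eps\to\infty$, the last column tends to Pratt's $15.0\%$.

\begin{table}[ht]
\centering
\caption{Gain in Expected Length for $95\%$ Intervals}\label{tab}
\begin{tabular}{cccccc}
\toprule
$\eps$ & $\delta$ & $u$ & $\bar u$ & Upper bound, any honest interval & Gain of $C_n^\eps$ as $\rho\to1$\\
\midrule
$1\%$ & 0.142 & 1.838 & 2.122 & $6.2\%$ & $5.9\%$\\
$5\%$ & 0.323 & 1.735 & 2.381 & $11.5\%$ & $10.8\%$\\
$10\%$ & 0.467 & 1.689 & 2.623 & $13.8\%$ & $13.0\%$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

Inference after experiment selection can have nominal coverage at every bias, and valid intervals can be shorter than the RCT-only interval when the external controls are sound. An analyst who accepts a stated maximum lengthening can use $C_n^\eps$, which needs only $\hat\theta$, $\hat\Delta$ and their covariance matrix. Larger reductions than \eqref{eq:main} allows must be paid for with coverage or with assumptions about the bias.

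Our guarantees are two-sided. Each one-sided error probability of $C_n^\eps$ lies asymptotically between $\bPhi(\bar u)$ and $\bPhi(u)$, which is between $0.9\%$ and $4.1\%$ when $\eps=5\%$. This is consistent with the result of Kopp-Schneider et al.\ \cite{kopp} that borrowing cannot add power under strict one-sided error control.

Several questions remain. We have not determined $G^*(\eps)$ at a fixed $\eps$, where we have only the bounds of Theorems \ref{t2} and \ref{t3}. Nor have we found the best conservative capped interval at intermediate $\rho$. Our confidence sets cover $\theta$; for the data-adaptive target $\psi_0$ we give only the limit distribution. Finally, the number of data sources is fixed, and we report no simulations. Coverage in very small trials should be checked before use.

\appendix

\section{Conditions}\label{a:cond}

All $o_P$ statements hold uniformly over $P\in\cP$. The empirical distributions of the sample, of fold $v$, and of its complement are $\mathbb P_n$, $\mathbb P_{n,v}$ and $\mathbb P_{n,v^c}$. The RCT-only estimator is $\hat\theta=V^{-1}\sum_v\hat\Psi_{0,v}$.

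\medskip\noindent\textbf{Condition 1 (Moments and Non-Degeneracy).} The variables $\|\bD\|^2$ are uniformly integrable over $\cP$. The following quantities are bounded away from zero over $\cP$:
\begin{enumerate}
\item[(i)] each $\sigma_s$, and $\Var(D_s^B\pm D_{s'}^B)$ for $s\ne s'$;
\item[(ii)] each $\Cov(D_s,D_0)$;
\item[(iii)] $\rho$, and the smallest eigenvalue of the covariance matrix of $(D_0,D^\#)$.
\end{enumerate}
Theorem \ref{t1}(a) uses only (i), which rules out ties in the selector. Theorem \ref{t1}(b) also uses (ii). Theorems \ref{t2} and \ref{t3} use only (iii).

\medskip\noindent\textbf{Condition 2 (Expansions).} Put
\[
r_{s,v}=\sqrt n(\hat\Psi_{s,v}-\Psi_s-\mathbb P_{n,v}D_s),\qquad r^B_{s,v}=\sqrt n(\hat B_{s,v}-B_s-\mathbb P_{n,v^c}D_s^B).
\]
For every $s$,
\[
\frac1V\max_v|r_{s,v}|+\Big|\frac1V\sum_vr_{s,v}\Big|+\max_v|r^B_{s,v}|+\max_v|\hat\sigma_{s,v}^2-\sigma_s^2|=o_P(1).
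\]
Also, $\sqrt n(\hat\Delta-\Delta-\mathbb P_nD^\#)=o_P(1)$ and $\|\hat\Sigma-\Sigma\|=o_P(1)$.

We choose $\kappa_n\to\infty$ with $\kappa_n=o(\sqrt n)$ and $\kappa_n\|\hat\Sigma-\Sigma\|=o_P(1)$. Such a sequence always exists; $\kappa_n=\log n$ works if $\hat\Sigma$ converges at a polynomial rate. By Condition 1, some compact interval $J\subset(0,1)$ contains a neighborhood of all values of $\rho(P)$. On the event $\hat\rho\notin J$, whose probability tends to zero, \eqref{eq:ci} is replaced by the RCT-only interval.

\medskip\noindent\textbf{Condition 3 (Richness at $P_0$, for Lower Bounds).} We have $P_0\in\cP$ and $\Delta(P_0)=0$, and $D_0$ and $D^\#$ are bounded under $P_0$. For all sufficiently small $f$ in their linear span, the distribution with density $1+f$ relative to $P_0$ belongs to $\cP$. Along this family, $\theta$ and $\Delta$ are differentiable at $P_0$ with gradients $D_0$ and $D^\#$.

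This is the usual condition for a nonparametric model with bounded outcomes and strong positivity. If the control regression under $P_0$ does not depend on $S$, then $E(f\mid W,S,A)=E(f\mid W,S)$, so these perturbations preserve known randomization probabilities. Theorems \ref{t2} and \ref{t3} do not involve the selector, and in them an NCO may be treated as part of $W$.

\section{Proofs of Theorem \ref{t1} and Proposition \ref{p1}}\label{a:t1}

\begin{proof}[Proof of Theorem \ref{t1}(a)]
It suffices to show that every sequence $P_n\in\cP$ has a subsequence along which the claim holds. We may therefore assume that $\Sigma$ converges, that each $h_s$ converges in $[-\infty,\infty]$, and that $V$ is constant or tends to infinity. Let $Z_{n,v}=n^{-1/2}\sum_{i\in\text{fold }v}\bD(O_i)$ and $Z_n=\sum_vZ_{n,v}$. Then
\begin{gather*}
\sqrt n\hat B_{s,v}=h_s+\frac V{V-1}\{Z_n^B(s)-Z_{n,v}^B(s)\}+r^B_{s,v},\\
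\sqrt n(\psi_n-\psi_{n,0})=\sum_vZ_{n,v}(s_n(v))+\frac1V\sum_vr_{s_n(v),v}.
\end{gather*}

\emph{Constant $V$.} By the Lindeberg theorem, the $Z_{n,v}$ converge jointly to independent normal vectors, and all remainders vanish. The selection criteria converge jointly in $[0,\infty]$. The limit for $s=0$ is finite because $h_0=0$. The difference between two finite limits is a polynomial in a normal vector. Its quadratic part is a product of two linear forms, both with positive variance by Condition 1(i). It is therefore nonzero almost surely, and the limiting minimizer is unique. The continuous mapping theorem gives joint convergence of the selections and of $\sqrt n(\psi_n-\psi_{n,0})$.

\emph{$V\to\infty$.} The variables $V\|Z_{n,v}\|^2$ are uniformly integrable. To see this, split $\bD$ into a centered bounded part, whose normalized sums have bounded fourth moments, and a part with small variance. Hence, for $t>0$,
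\[
P_n\big(\max_v\|Z_{n,v}\|>t\big)\le t^{-2}E\big[V\|Z_{n,1}\|^2\,1\{V\|Z_{n,1}\|^2>Vt^2\}\big]\to0 .
\]
Thus $\max_v|\sqrt n\hat B_{s,v}-h_s-Z_n^B(s)|=o_P(1)$. Ties are excluded as before. With probability tending to one, every fold selects the minimizer $s^*$ of $\sigma_s^2+(h_s+Z_n^B(s))^2$. On that event, $\sqrt n(\psi_n-\psi_{n,0})=Z_n(s^*)+V^{-1}\sum_vr_{s^*,v}$, and joint convergence follows again.

In both cases $w_n$ lies in a fixed finite set with probability tending to one. For each selection pattern, the limiting error coincides with a normal variable of positive variance, so it has no atoms. Consequently, for each $w$, the function
\[
x\mapsto P_n\{w_n=w,\ \sqrt n(\psi_n-\psi_{n,0})\le x\}
\]
converges to a continuous limit, and hence converges uniformly. The pair $(\bar w,\bar Z)$ is the special case with normal summands and no remainders, so it has the same limit. Evaluating at $x-a^\top w$ and summing over $w$ proves (a).
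\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Use the same subsequences. Put $\xi_0=\xi(\theta)=Z_n(0)/\sigma+o_P(1)$ and $\Gamma=\Cov(\bD,D_0)/\sigma$. For $m=0,\dots,M$, the estimator $\psi_n[\xi_m-\xi_0]$ satisfies the expansions above with $Z_{n,v}$ replaced by
\[
(Z_{n,v}-\xi_0\Gamma/V)+\xi_m\Gamma/V .
\]
In the normal limit, the terms in parentheses are uncorrelated with $\xi_0$, hence independent of it. When $V\to\infty$, only their sum $Z_n-\xi_0\Gamma$ matters. The proof of (a) therefore shows that the errors and selection fractions of the $M+1$ replicates converge jointly to an exchangeable family $(\bar Z^{(m)},\bar w^{(m)})$. By the Skorokhod representation, we may assume that the convergence is almost sure and that the selection fractions eventually equal their limits.

Let $a_{n,s}=\sqrt n(\Psi_s-\theta)$ and $U_{n,m}=|\bar Z^{(m)}+a_n^\top\bar w^{(m)}|$. Then
\[
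\sqrt n\,|\psi_n[\xi_m-\xi_0]-\theta|=U_{n,m}+o_P(1),
\]
and the $U_{n,m}$ are exchangeable for each $n$. Consider replicates $m\ne m'$ and one of their finitely many selection patterns. The linear expression for $\bar Z^{(m)}$ contains $\xi_m$ with a positive coefficient, by Condition 1(ii). Its other terms, and the expression for $\bar Z^{(m')}$, are independent of $\xi_m$. A union bound over patterns and signs gives $\Pr(|U_{n,m}-U_{n,m'}|\le t)\le Ct$, with $C$ free of $a_n$.

The count defining $C_n^{ES}$ at $\vartheta=\theta$ therefore equals $\#\{m\ge1:U_{n,m}\ge U_{n,0}\}$ with probability tending to one. The latter is uniform on $\{0,\dots,M\}$, so it is at least $\alpha(M+1)$ with probability $1-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $e_i=\hat f(O_i)-\eta(P)-\bD(O_i)$. Within a block, and given the other blocks, the $e_i$ are independent with a common mean $\bar e=o_P(n^{-1/2})$ and variance $o_P(1)$. Let $F_v$ be $n^{-1/2}$ times the sum of $e_i-\bar e$ over the part of the block in fold $v$. The conditional expectations of $\sum_v\|F_v\|^2$ and $\|\sum_vF_v\|^2$ are $o_P(1)$. Adding over blocks gives
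\[
\max_v\Big\|n^{-1/2}\sum_{i\in\text{fold }v}e_i\Big\|=o_P(1),\qquad n^{-1/2}\sum_ie_i=o_P(1).
\]
These imply all the required expansions. Consistency of $\hat\Sigma$ follows from $n^{-1}\sum_i\|e_i\|^2=o_P(1)$ and the law of large numbers under uniform integrability.
\end{proof}

\section{Two Inequalities for a Normal Mean}\label{a:gauss}

The function $c$ is smooth, even and satisfies $c'(\beta)=\tanh(\beta c(\beta))$. Hence $c(\beta)+\beta$ increases, $c(\beta)-\beta$ decreases, and
\[
c(\beta)=z+z\beta^2/2+O(\beta^4).
\]
Both $c(\beta)\pm\beta$ are positive because $\alpha<1/2$. For $\delta>0$, put
\[
u=c(\delta)-\delta,\qquad \bar u=c(\delta)+\delta,\qquad p=u+\bar u,\qquad \lambda=\phi(\bar u)/\phi(u)=e^{-p\delta}.
\]

Describe a randomized confidence set for the mean of $X\sim N(t,1)$ by the probability $\varphi(x,t)$ that it contains $t$ when $X=x$. Call $\varphi$ \emph{valid} if $\int\varphi(x,t)\phi(x-t)\,dx\ge1-\alpha$ for almost every $t$. Its length given $X=x$ is $\Lambda(x)=\int\varphi(x,t)\,dt$. Its expected length is $L(\mu)=\int\Lambda(x)\phi(x-\mu)\,dx$.

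We use the following form of the Neyman--Pearson lemma. Fix $t$ at which the coverage inequality holds, and let $g>0$. Suppose that $g(x)/\phi(x-t)$ is convex and takes the same value $m$ at both endpoints of an interval $A$ with $N(t,1)$-probability $1-\alpha$. Then
\begin{equation}\label{eq:np}
\int\varphi(x,t)g(x)\,dx\ge\int_Ag(x)\,dx ,
\end{equation}
because $\{\varphi(x,t)-1_A(x)\}\{g(x)-m\phi(x-t)\}\ge0$.

\begin{lemma}[Cap on Expected Length]\label{l:sum}
Every valid $\varphi$ satisfies
\begin{equation}\label{eq:comb}
\sum_{j\in\mathbb Z}\lambda^{|j|}L(jp)\ge2u+p\sum_{j\ne0}\lambda^{|j|}.
\end{equation}
Consequently, $\sup_\mu L(\mu)\le2c(\delta)$ implies $L(0)\ge2\{c(\delta)-\delta\}$. Also, $\sup_\mu L(\mu)\ge2z$.
\end{lemma}

\begin{proof}
Let $g(x)=\sum_j\lambda^{|j|}\phi(x-jp)$. The left side of \eqref{eq:comb} is $\iint\varphi(x,t)g(x)\,dx\,dt$. We bound the inner integral for fixed $t$.

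\emph{Step 1: the minimizing region.} The ratio $R(x)=g(x)/\phi(x-t)$ is a positive combination of exponentials. It is strictly convex and diverges at both ends. Hence \eqref{eq:np} holds for a sublevel set $A=[t-u_1,t+u_2]$ with $\bPhi(u_1)+\bPhi(u_2)=\alpha$.

Since $g(x+p)\ge\lambda g(x)$, we have $R(t+\bar u)\ge R(t-u)$. If $u_2>\bar u$, then $u_1<u$. The point $t+\bar u$ would be interior to $A$ and $t-u$ would lie outside it, a contradiction. Thus $u_2\le\bar u$ and $u_1\ge u$. Because $g$ is even, reflection gives $u_1\le\bar u$ and $u_2\ge u$. Writing $(u_1,u_2)=(c(\beta)-\beta,c(\beta)+\beta)$, we find $|\beta|\le\delta$, and so $u_1+u_2\le p$.

\emph{Step 2: a one-sided comparison.} Define
\[
H(t;u_1,u_2)=\sum_{k\ge0}\lambda^k\big[\bPhi(t-u_1-kp)-\lambda\bPhi(t+u_2-(k+1)p)\big].
\]
Collecting terms gives
\begin{equation}\label{eq:split}
\int_Ag=H(t;u_1,u_2)+H(-t;u_2,u_1)-1 .
\end{equation}
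We claim that, for every $t$ and every pair $(u_1,u_2)$ with the properties in Step 1,
\begin{equation}\label{eq:claim}
H(t;u_1,u_2)\ge H(t;u,\bar u)=(1-\lambda)\sum_{k\ge0}\lambda^k\bPhi(t-u-kp).
\end{equation}
Put $d_1=u_1-u$, $d_2=\bar u-u_2$ and $y_k=t-u-kp$. Then $0\le d_1\le d_2$. The difference of the two sides of \eqref{eq:claim} is $\sum_{k\ge0}\lambda^kF(y_k)$, where
\[
F(y)=(1-\lambda)\int_0^{d_1}\phi(y-x)\,dx-\lambda\int_{d_1}^{d_2}\phi(y-x)\,dx .
\]
The ratio $\phi(y-x)/\phi(y-d_1)$ decreases in $y$ for $x<d_1$ and increases for $x>d_1$. Thus $F(y)/\phi(y-d_1)$ is non-increasing.

Now let $g_\infty(x)=\sum_{k\in\mathbb Z}\lambda^k\phi(x-kp)$, which is finite and satisfies $g_\infty(x+p)=\lambda g_\infty(x)$. The convex ratio $g_\infty(x)/\phi(x-t)$ takes equal values at $t-u$ and $t+\bar u$. By \eqref{eq:np},
\[
\sum_{k\in\mathbb Z}\lambda^kF(y_k)=\int_{t-u_1}^{t+u_2}g_\infty-\int_{t-u}^{t+\bar u}g_\infty\ge0 .
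\]
If $F(y_0)\ge0$, every term with $k\ge0$ is nonnegative. If $F(y_0)<0$, every term with $k<0$ is negative, so the sum over $k\ge0$ is at least the full sum. Either way, \eqref{eq:claim} follows.

\emph{Step 3: integration.} Apply \eqref{eq:claim} to both terms of \eqref{eq:split}. Since $(1-\lambda)\sum_{k\ge0}\lambda^k=1$,
\[
\int\varphi(x,t)g(x)\,dx\ge(1-\lambda)\sum_{k\ge0}\lambda^k\big[\Phi(t+u+kp)-\Phi(t-u-kp)\big].
\]
The $k$th bracket integrates over $t$ to $2(u+kp)$. The total is $2u+2p\lambda/(1-\lambda)$, which proves \eqref{eq:comb}.

The first consequence is immediate, since $p=2c(\delta)$. If $\sup L\le2z$, it applies for every $\delta>0$. Letting $\delta\downarrow0$ gives $L(0)\ge2z$, which proves the second.
\end{proof}

For the next lemma, let $0<\rho\le1$, $\tau=1/\rho$, and let $\phi_\tau$ be the $N(0,\tau^2)$ density. Let $b=b_\rho$ be as in \eqref{eq:clip}, and define
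\[
A(t)=\{x:|x-t-b(t)|\le c(b(t))\},\qquad \Lambda^*(x)=\int1\{x\in A(t)\}\,dt .
\]
By Fubini's theorem, $\int\Lambda^*\phi_\tau=2z\,\ell(\rho,\eps)$, where $c(\delta)=z(1+\eps)$. When $\rho=1$, we have $\Lambda^*(x)=2u+\min\{(|x|-u)_+,2\delta\}$, which gives the formula in Section \ref{sec:num}.

\begin{lemma}[Cap on Realized Length]\label{l:max}
If $\varphi$ is valid and $\Lambda\le p$ almost everywhere, then $\int\Lambda\phi_\tau\ge2z\,\ell(\rho,\eps)$. Moreover, $\ell(\rho,\eps)<1$.
\end{lemma}

\begin{proof}
Put $t^*=\delta(\tau^2-1)$, $x_0=t^*-u$ and $x_1=t^*+\bar u$. Then $x_1-x_0=p$ and $x_1+x_0=2\delta\tau^2$, so $\phi_\tau(x_1)=\lambda\phi_\tau(x_0)$. Define
\[
g(x)=\max_{j\in\mathbb Z}\lambda^{|j|}\phi_\tau(x-jp).
\]
We have $\lambda\phi_\tau(x-p)\ge\phi_\tau(x)$ exactly when $x\ge x_1$. Comparing consecutive terms shows that the maximizer is $j=0$ on $[-x_1,x_1]$, and is $j\ge1$ on $[x_1+(j-1)p,\,x_1+jp]$. Therefore $g=\phi_\tau$ on $[-x_1,x_1]$, and $g(x+p)=\lambda g(x)$ for $x\ge x_0$. Since $\tau\ge1$, the ratio $g(x)/\phi(x-t)$ is a maximum of convex functions, hence convex.

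This ratio is equal at the two endpoints of $A(t)$. For $t>t^*$, we have $A(t)=[t-u,t+\bar u]$, and the equality follows from $g(x+p)=\lambda g(x)$. The case $t<-t^*$ is symmetric. For $|t|<t^*$, we have $A(t)\subset[-x_1,x_1]$, because both endpoints increase with $t$. The equality then holds because $\phi_\tau(x)/\phi(x-t)$ is symmetric about the midpoint $t+t/(\tau^2-1)$ of $A(t)$.

Applying \eqref{eq:np} and integrating over $t$ gives $\int(\Lambda-\Lambda^*)g\ge0$. For $x>x_1$, the set $\{t:x\in A(t)\}$ is $[x-\bar u,x+u]$. By symmetry, $\Lambda^*=p$ wherever $g>\phi_\tau$. Hence
\[
\int(\Lambda-\Lambda^*)\phi_\tau\ge\int(\Lambda^*-\Lambda)(g-\phi_\tau)=\int(p-\Lambda)(g-\phi_\tau)\ge0 .
\]
For the usual interval, $\Lambda=2z<p$ and the last inequality is strict. Thus $\ell(\rho,\eps)<1$.
\end{proof}

\section{Passage Between the Hybrid Model and the Normal Model}\label{a:transfer}

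Call a rule $b_\rho(y)$ \emph{regular} if it is continuous on $J\times[-\infty,\infty]$ with finite values and, with $\beta=\chi b_\rho(y)$, both maps $y\mapsto y+\beta\pm c(\beta)$ are strictly increasing for all $\chi\in[0,1]$ and $\rho\in J$.

Put $y=\sqrt n(\hat T-\vartheta)/\hat\sigma$ and $d=\sqrt n(\hat T-\hat\theta)/\hat\sigma$. The inequality in \eqref{eq:ci} becomes
\[
y+\beta-c(\beta)\le d\le y+\beta+c(\beta).
\]
For a regular rule, its solutions form an interval $[y_1,y_2]$. Writing $\beta_i$ for the value of $\beta$ at $y_i$, its length is
\begin{equation}\label{eq:len}
\Lambda(d;\rho,\chi)=\{c(\beta_1)+\beta_1\}+\{c(\beta_2)-\beta_2\}.
\end{equation}
This function is bounded and continuous on $[-\infty,\infty]\times J\times[0,1]$, and $2zR_n=\Lambda(d;\hat\rho,\hat\chi)$.

\begin{lemma}[Attainment]\label{l:up}
Under Conditions 1 and 2, the interval \eqref{eq:ci} with a regular rule is exact. Every sequence $P_n$ has a subsequence along which $\rho(P_n)\to\rho$ and
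\[
2z\,E_{P_n}R_n\to E\,\Lambda(m+\tau N;\rho,\chi),\qquad N\sim N(0,1),
\]
for some $m\in[-\infty,\infty]$ and $\chi\in[0,1]$. Under small bias, $m=0$ and $\chi=1$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\Sigma$ converges and
\[
\min\{1,(2-\sqrt n\|\Delta\|/\kappa_n)_+\}\to\chi,\qquad m_n=-\sqrt n\,\gamma^\top\Delta/(\rho^2\sigma)\to m .
\]
Since $\sqrt n(\hat\Delta-\Delta)=O_P(1)$ and $\kappa_n\to\infty$, we have $\hat\chi\to\chi$ in probability. If $\chi=0$, then $\sup_\vartheta|\beta(\vartheta)|\to0$ in probability, and both claims follow.

If $\chi>0$, then $\sqrt n\|\hat\Delta\|=O_P(\kappa_n)$. By the choice of $\kappa_n$, replacing $\hat\gamma,\hat\rho,\hat\sigma$ by their true values changes $d$ by $o_P(1)$. The function
\[
D_T=(D_0-\gamma^\top D^\#/\rho^2)/\sigma
\]
is uncorrelated with $D_0$ and has variance $\tau^2-1$. Thus, at $\vartheta=\theta$, the pair $(\xi(\theta),y-m_n)$ converges to independent normal variables with mean zero and variances $1$ and $\tau^2-1$. In the limit, $\beta(\theta)$ is independent of $\xi(\theta)$. The coverage therefore tends to $1-\alpha$, by the definition of $c$. Finally, $d-m_n$ converges to $N(0,\tau^2)$, and $\Lambda$ is bounded and continuous.
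\end{proof}

For lower bounds, fix $P_0$ as in Condition 3 and evaluate all influence curves there. Let $P_{n,\mu,\nu}$ have density
\[
1+n^{-1/2}\{\mu D_0/\sigma+\nu D_T/(\tau^2-1)\}
\]
relative to $P_0$. These sequences are contiguous to $P_0$. Computing covariances gives
\[
\sqrt n\{\theta(P_{n,\mu,\nu})-\theta(P_0)\}/\sigma\to\mu,\qquad
\sqrt n\,\Delta(P_{n,\mu,\nu})\to(\mu-\nu)\Cov(D^\#,D_0)/\sigma .
\]
In particular, the sequences with $\mu=\nu$ have small bias.

\begin{lemma}[Limit Experiment]\label{l:low}
Let $X\sim N(\mu,1)$ and $T\sim N(\nu,\tau^2-1)$ be independent. For any sequence of intervals $C_n$, every subsequence has a further subsequence and a randomized interval $C$ based on $(X,T)$ such that:
\begin{enumerate}
\item[(i)] $P_{n,\mu,\nu}(\theta\in C_n)\to\Pr_{\mu,\nu}(\mu\in C)$ for all $\nu$ and all $\mu$ outside a fixed countable set;
\item[(ii)] $\liminf_n2z\,E_{P_{n,\mu,\nu}}R_n\ge E_{\mu,\nu}|C|$ for all $\mu,\nu$;
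\item[(iii)] if $R_n\le1+\eps$, then $|C|\le2z(1+\eps)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Center the endpoints of $C_n$ at $\theta(P_0)$ and multiply them by $\sqrt n/\sigma$. Regard them as points of $[-\infty,\infty]$, coding an empty interval by two endpoints at $+\infty$. Along a subsequence, they converge under $P_0$ jointly with $\sqrt n\,\mathbb P_n(D_0/\sigma,D_T)$, whose limit we call $(X,T)$.

The likelihood ratios converge to those of the stated normal model, which depend only on $(X,T)$. By Le Cam's third lemma \cite[Theorem 6.6]{vdv}, the joint convergence holds under every $P_{n,\mu,\nu}$. The conditional law of the limiting endpoints given $(X,T)$ does not depend on $(\mu,\nu)$. The limit laws are mutually absolutely continuous, so the atoms of the endpoints form a fixed countable set. This gives (i).

The Lebesgue measure of an interval is lower semicontinuous in its endpoints, and $\hat\sigma\to\sigma$ in probability by contiguity. The portmanteau theorem gives (ii) and (iii).
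\end{proof}

\section{Proof of Theorem \ref{t2}}\label{a:t2}

\emph{Part (a).} The rule \eqref{eq:clip} is nondecreasing. Since $\beta\pm c(\beta)$ increase with $\beta$, it is regular. In \eqref{eq:len} we have $\beta_1\le\beta_2$, so the length is at most $2c(\beta_1)\le2c(\delta)=2z(1+\eps)$. Lemma \ref{l:up} gives exactness and the limiting expected length, because Fubini's theorem gives $E\Lambda(\tau N;\rho,1)=2z\,\ell(\rho,\eps)$. Lemma \ref{l:max} gives $\ell<1$. Under a fixed nonzero bias, $\hat\chi=0$ with probability tending to one, since $\kappa_n=o(\sqrt n)$.

\medskip\noindent\emph{Part (b).} Take $C$ from Lemma \ref{l:low}, and put $\varphi_y(x,t)=\Pr(t\in C\mid X=x,T=y)$. For $t$ outside a countable set, $\Pr_{t,\nu}(t\in C)=1-\alpha$ for all $\nu$. The family $N(\nu,\tau^2-1)$ is complete, so
\[
\int\varphi_y(x,t)\phi(x-t)\,dx=1-\alpha\quad\text{for almost every }y .
\]
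By Fubini's theorem, $\varphi_y$ is valid for almost every $y$. Its length function $\Lambda_y$ is at most $p$ almost everywhere. Lemma \ref{l:max}, translated by $y$, gives $E\Lambda_y(y+\tau N)\ge2z\,\ell(\rho,\eps)$.

Let $N_1\sim N(0,1)$ and $N_2\sim N(0,\tau^2-1)$ be independent, so that $N_1-N_2\sim N(0,\tau^2)$. For $q>0$, the substitution $y=\mu+N_2$ gives
\[
\int_{-q}^qE_{\mu,\mu}|C|\,d\mu=E\int_{-q+N_2}^{q+N_2}\Lambda_y(y+N_1-N_2)\,dy\ge4qz\,\ell(\rho,\eps)-p\,E|N_2| .
\]
Divide by $2q$ and let $q\to\infty$. This shows $\sup_\mu E_{\mu,\mu}|C|\ge2z\,\ell(\rho,\eps)$, and Lemma \ref{l:low}(ii) yields \eqref{eq:lower}.

If $P_n$ is contiguous to $P_0$, then under $P_n$ the estimate $\hat\rho$ is consistent for both $\rho(P_n)$ and $\rho(P_0)$. Hence $\rho(P_n)\to\rho(P_0)$, and part (a) gives equality for $C_n^\eps$.

\medskip\noindent\emph{Part (c).} Fix $\nu=0$ and treat $T$ as randomization. Then $C$ is a valid procedure based on $X$, with length at most $p$. Lemma \ref{l:max} with $\tau=1$ gives $E_{0,0}|C|\ge2z\,\ell(1,\eps)$.

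On the line $\mu=\nu$, the precision-weighted mean of $X$ and $T$ is sufficient and has law $N(\mu,1-\rho^2)$. The last assertion of Lemma \ref{l:sum}, after rescaling, gives $\sup_\mu E_{\mu,\mu}|C|\ge2z\sqrt{1-\rho^2}$.

The limit as $\rho\to1$ follows by dominated convergence. For $\rho\to0$, substitute $x=\rho y$ in the definition of $\ell$, and write $\beta=b_\rho(x/\rho)$. Then $\beta/\rho\to x$, and $|\beta|\le\min(\delta,2\rho|x|)$ for small $\rho$. Taylor's theorem gives
\[
\frac{\Phi(x+\rho\beta+\rho c(\beta))-\Phi(x+\rho\beta-\rho c(\beta))}\rho
=2z\phi(x)+\rho^2\Big\{zx^2\phi(x)+2zx\phi'(x)+\frac{z^3}3\phi''(x)\Big\}+o(\rho^2).
\]
The remainder divided by $\rho^2$ has an integrable bound. The braces integrate to $-z$, so $\ell=1-\rho^2/2+o(\rho^2)$. \qed

\section{Proof of Theorem \ref{t3}}\label{a:t3}

\emph{Part (a).} Apply Lemma \ref{l:low} to a subsequence along which $E_{P_0}R_n\to1-G$. Fix $\nu=0$ and treat $T$ as randomization. We obtain a valid procedure with
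\[
L(0)\le2z(1-G),\qquad \sup_\mu L(\mu)\le2z(1+I).
\]
Lemma \ref{l:sum} gives $I\ge0$. Choose $\delta\ge0$ with $c(\delta)=z(1+I)$. The lemma gives $z(1-G)\ge c(\delta)-\delta$, by a limit if $\delta=0$. By definition, $1-G\le1+I$. Thus $z(1-G)=c(\delta)-x$ for some $x\in[0,\delta]$. The function $x\mapsto\bPhi(c(\delta)-x)+\bPhi(c(\delta)+x)$ increases on $[0,\delta]$ and equals $\alpha$ at $\delta$. This proves \eqref{eq:main}.

For the square-root bound, regard $\bar u$ as a function of $y=z-u\ge0$ through $\bPhi(u)+\bPhi(\bar u)=\alpha$. Its derivative is
\[
\phi(u)/\phi(\bar u)=\exp\{(\bar u-u)(\bar u+u)/2\}\ge1 .
\]
Hence $\bar u\ge z+y$, and the derivative is therefore at least $1+2zy$. Integrating gives $\bar u\ge z+y+zy^2$. Consequently $2zI=u+\bar u-2z\ge zy^2$, and $G\le y/z\le\sqrt{2I}/z$.

\medskip\noindent\emph{Part (b).} The upper bound is part (a). For the lower bound, fix $0<\zeta<1/2$. Choose an even probability density $k$ whose Fourier transform $\mathcal Fk$ is smooth and compactly supported, with $\int_{-z}^zk\ge1-\zeta$. Such a density is obtained by squaring the Fourier transform of a real, even, smooth function of compact support, normalizing, and rescaling. It is real analytic, so it gives positive mass to every interval.

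Let $k_\rho$ have Fourier transform $\mathcal Fk(x)e^{\tau^2x^2/2}$. Then $k_\rho$ is an even Schwartz function with integral one, and $k_\rho*\phi_\tau=k$. It need not be nonnegative. Put $\omega_\rho(y)=2\int_0^yk_\rho$. Uniformly over $\rho\in J$, the functions $\omega_\rho$ and $\omega_\rho'$ are bounded, and $\omega_\rho(y)\to\pm1$ as $y\to\pm\infty$. Also,
\[
(\omega_\rho*\phi_\tau)'=2k .
\]
Since $|c'|\le1$, the rule $b_\rho=\delta\omega_\rho$ is regular for all small $\delta$.

With $\beta=\delta\omega_\rho(y)$, its expected length at a finite bias $m$ is
\[
L_\delta(m)=E\Lambda(m+\tau N;\rho,1)=\int\Big[\Phi\Big(\frac{y-m+\beta+c(\beta)}\tau\Big)-\Phi\Big(\frac{y-m+\beta-c(\beta)}\tau\Big)\Big]dy .
\]
Expand about $\beta=0$, using $c(\beta)=z+z\beta^2/2+O(\beta^4)$. The derivatives of $\phi_\tau$ have integrable envelopes under bounded shifts. Hence, uniformly in $m\in\R$ and $\rho\in J$,
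\begin{equation}\label{eq:expand}
L_\delta(m)=2z-2\delta\int_{m-z}^{m+z}k+\delta^2\Pi(m)+O(\delta^3).
\end{equation}
The linear term equals $\delta\{(\omega_\rho*\phi_\tau)(m-z)-(\omega_\rho*\phi_\tau)(m+z)\}$, and
\[
\Pi(m)=\frac12\int\omega_\rho(y+m)^2\big[z\phi_\tau(y+z)+z\phi_\tau(y-z)+\phi_\tau'(y+z)-\phi_\tau'(y-z)\big]dy .
\]
The function $\Pi$ is bounded and tends to $z$ as $|m|\to\infty$, uniformly over $\rho\in J$.

Choose $m_0$ so that $\Pi(m)\le z(1+\zeta/2)$ for $|m|>m_0$. On that range, the linear term in \eqref{eq:expand} is nonpositive. On $|m|\le m_0$, its coefficient is negative and bounded away from zero, so it dominates the higher-order terms. Therefore, for all sufficiently small $\delta$,
\[
\sup_mL_\delta(m)\le2z+(1+\zeta)z\delta^2,\qquad L_\delta(0)\le2z-2(1-2\zeta)\delta .
\]
The first bound extends to $m=\pm\infty$ by continuity. It also covers every $\chi\in[0,1]$, which replaces $\delta$ by $\chi\delta$.

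For small $\eps$, take $\delta=\sqrt{2\eps/(1+\zeta)}$. By Lemma \ref{l:up}, the resulting interval is exact and has $I\le\eps$. Along every small-bias sequence, its gain is at least
\[
\frac{1-2\zeta}{\sqrt{1+\zeta}}\cdot\frac{\sqrt{2\eps}}z .
\]
Letting $\eps\downarrow0$ and then $\zeta\downarrow0$ completes the proof. \qed

\end{document}
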